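\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\newterm}{\textsf}

\title{Resolving factorizations one term at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ballard, Deliu, Favero, Isik, and Katzarkov showed that injective resolutions of the components of a factorization can be folded into a resolution of the factorization itself, with prescribed leading terms in the differential. We give a short proof of this theorem and of its projective counterpart. The resolution is built by repeating a single step, given by a $2\times 2$ matrix, which enlarges a factorization with contractible quotient. No obstruction theory is needed, and the steps that produce the differential also show that the result is a resolution.
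\end{abstract}

\maketitle

\section{Introduction}

Matrix factorizations entered commutative algebra through D.~Eisenbud's study of free resolutions over hypersurface rings \cite{Eis}. They were later tied to singularity categories by R.-O.~Buchweitz \cite{Buc} and D.~Orlov \cite{Orl}. L.~Positselski's derived categories of the second kind \cite{Pos1} allow their components to be arbitrary modules or sheaves. To compute in these categories one needs resolutions, and one would like to obtain them from ordinary resolutions of the components.

M.~Ballard, D.~Deliu, D.~Favero, M.~U.~Isik, and L.~Katzarkov showed how to do this over an Abelian category. Start with a factorization $E$ of $w$. Choose injective resolutions of its components, lifts of its two structure maps, and homotopies between $w$ and the compositions of the lifts. Their main theorem \cite[Theorem 3.7]{BDFIK} completes these data to a differential on the sum of the terms of the resolutions, so that the resulting factorization is co-quasi-isomorphic to $E$. This theorem and its dual \cite[Theorem 3.9]{BDFIK} underlie their results on derived functors. The purpose of this paper is to give a simpler proof of both, under the same hypotheses; see Theorems~\ref{theorem: injective} and~\ref{theorem: projective}.

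The original proof has two halves. The first constructs the matrix of the differential one diagonal at a time. The error left by the earlier diagonals is shown to be a chain map, and a null-homotopy of it, which comes from a second induction, supplies the next diagonal. This is the method of C.~T.~C.~Wall \cite{Wall} and of the higher homotopies of J.~Shamash and Eisenbud \cite{Sha,Eis}; see \cite[Section 8]{Car} for a recent account. The second half identifies the cone of the augmentation as a folding of exact complexes, and proves that such foldings are co-acyclic. One can shorten the chain map verification by noting that $D$ commutes with $D^2-w$, but the nested inductions and the second half remain. The curved perturbation lemmas of \cite{Tu,Hog} do not apply directly, since they start from a homotopy equivalence, which a resolution need not be.

Our proof rests on one observation, Lemma~\ref{lemma: step}. Suppose that a factorization $F$ is embedded in a graded object $M$ with quotient $\pi: M \to N$, and let $\delta$ be any extension of its differential to $M$. Then
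\[
 \begin{pmatrix} \delta & (w-\delta^2)\,\pi^{-1} \\ \pi & -\pi\,\delta\,\pi^{-1} \end{pmatrix}
\]
is well defined and makes $M \oplus N$ a factorization containing $F$, with contractible quotient. We apply this once for each term of the resolutions. There is a single induction, and the only choice at each stage is an extension of a map into an injective object. No error term has to be recognized as a chain map, and no null-homotopy has to be found. Each stage is a quasi-isomorphism by construction, so all that remains of the second half is the passage to a union.

Several ingredients come from earlier work. The step generalizes Eisenbud's construction of a matrix factorization from a two-term resolution, and it can be described through Positselski's free factorizations; see Remarks~\ref{remark: Eisenbud} and~\ref{remark: pushout}. Positselski also resolves arbitrary curved modules \cite[Section 3.6]{Pos1}, though not with prescribed terms. Filtrations with contractible quotients, followed by a telescope, are his way of proving co-acyclicity \cite[Section 3.4]{Pos1}, \cite{Pos2}; compare \cite{Bec,PS}. Our intermediate factorizations are the truncations which the proof of \cite[Lemma 3.4]{BDFIK} extracts from a folding that has already been built. What appears to be new is the use of these truncations to build the folding.

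\section{Basics}

Fix an Abelian category $\mathcal A$, an autoequivalence $\Phi$ of $\mathcal A$, and a natural transformation $w: \op{Id} \to \Phi$ satisfying $w_{\Phi(A)} = \Phi(w_A)$. As is customary, we suppress the isomorphisms $\Phi\Phi^{-1} \cong \op{Id} \cong \Phi^{-1}\Phi$.

\begin{definition}
A \newterm{graded object} $X$ is a sequence of objects $X^i$ of $\mathcal A$, $i \in \mathbb Z$, with $X^{i+2} = \Phi(X^i)$. Its \newterm{components} are $X^{-1}$ and $X^0$. A \newterm{map of degree $n$} is a sequence of morphisms $f^i: X^i \to Y^{i+n}$ with $f^{i+2} = \Phi(f^i)$. We set $X[n]^i := X^{i+n}$.
\end{definition}

Graded objects and maps of degree zero form the Abelian category $\mathcal A \times \mathcal A$. A map $X \to Y$ of degree $n$ is a map $X \to Y[n]$ of degree zero, so kernels, images, and extensions of maps into injectives are available in every degree. The transformation $w$ gives an endomorphism of degree two of each graded object, and it commutes with all maps.

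\begin{definition}
A \newterm{factorization} is a graded object $E$ with a map $D = D_E: E \to E$ of degree one, its \newterm{differential}, such that $D^2 = w$. A \newterm{morphism} of factorizations is a map of degree zero commuting with the differentials. A factorization is \newterm{contractible} if $Ds + sD = 1$ for some map $s$ of degree $-1$.
\end{definition}

This is the definition of \cite{BDFIK}, where $D_E$ is recorded by the two morphisms $\phi_E^{-1}: \Phi^{-1}(E^0) \to E^{-1}$ and $\phi_E^0: E^{-1} \to E^0$. Factorizations form an Abelian category, in which kernels, cokernels, and coproducts are computed on graded objects. Their homotopy category is triangulated by the usual shift and cone. The next definition is due to Positselski \cite{Pos1}.

\begin{definition}
The \newterm{totally acyclic} factorizations form the smallest thick subcategory of the homotopy category that contains the totalizations of bounded exact complexes of factorizations. Requiring in addition closure under small coproducts, respectively products, defines the \newterm{co-acyclic}, respectively \newterm{contra-acyclic}, factorizations. A morphism is a \newterm{quasi-isomorphism}, \newterm{co-quasi-isomorphism}, or \newterm{contra-quasi-isomorphism} if its cone lies in the corresponding class.
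\end{definition}

We need two standard facts about these classes.

\begin{lemma} \label{lemma: ses}
Let $0 \to X' \overset{f}{\to} X \to X'' \to 0$ be an exact sequence of factorizations. If two of its terms are totally acyclic, so is the third. If $X''$ is totally acyclic, then $f$ is a quasi-isomorphism. The same holds for co-acyclic factorizations and co-quasi-isomorphisms.
\end{lemma}

\begin{proof}
Up to shift, the totalization of the sequence is the cone of the induced morphism $\op{Cone}(f) \to X''$. Hence $\op{Cone}(f)$ and $X''$ are isomorphic in the Verdier quotient by either class.
\end{proof}

\begin{lemma} \label{lemma: union}
Suppose that $\mathcal A$ has small coproducts and enough injectives. The colimit of a chain $X_0 \subseteq X_1 \subseteq \cdots$ of co-acyclic factorizations is co-acyclic.
\end{lemma}

\begin{proof}
The factorization $S = \bigoplus_p X_p$ is co-acyclic. The colimit is the cokernel of the morphism $u: S \to S$ given on $X_p$ by the identity minus the inclusion into $X_{p+1}$. By Lemma~\ref{lemma: ses}, it is enough to show that $u$ is a monomorphism. Choose a monomorphism $f = (f_p)$ from $S$ to an injective graded object $Q$. Define $g_p: X_p \to Q$ by taking $g_0 = 0$ and letting $g_{p+1}$ be an extension of $g_p - f_p$. Then $gu = f$, so $u$ is a monomorphism.
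\end{proof}

\section{Construction of the resolutions}

We begin with the step that will be repeated. It holds in any Abelian category.

\begin{lemma} \label{lemma: step}
Let $F$ be a factorization, and let
\[
 0 \to F \to M \overset{\pi}{\to} N \to 0
\]
be an exact sequence of graded objects, where the inclusion has degree zero and $\pi$ has degree one. Let $\delta: M \to M$ be a map of degree one extending $D_F$. There is a unique factorization $F' = (M \oplus N, D)$ with $D|_M = \delta + \pi$, namely
\begin{equation} \label{equation: step}
 D = \begin{pmatrix} \delta & a \\ \pi & b \end{pmatrix},
 \qquad a\pi = w - \delta^2, \qquad b\pi = -\pi\delta.
\end{equation}
It contains $F$ as a subfactorization, and $F'/F$ is contractible.
\end{lemma}

\begin{proof}
Both $w - \delta^2$ and $\pi\delta$ vanish on $F$, so the two equations in \eqref{equation: step} have unique solutions $a$ and $b$. These equations say exactly that $D^2 - w$ vanishes on $M$. Since $D^2 - w$ commutes with $D$, it then vanishes on $M + D(M)$. This is all of $M \oplus N$, because $\pi$ is an epimorphism.

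On $F$ we have $D = \delta = D_F$, so $F$ is a subfactorization. In the quotient $F'/F = (M/F) \oplus N$, the entry $\pi$ becomes invertible. Let $s$ be $\pi^{-1}$ on $N$ and zero on $M/F$. Using $b\pi = -\pi\delta$, we get
\[
 Ds + sD = \begin{pmatrix} 1 & \delta\pi^{-1} + \pi^{-1}b \\ 0 & 1 \end{pmatrix} = 1. \qedhere
\]
\end{proof}

Next, we fix the data that enter the theorem. Let $E$ be a factorization. Choose injective resolutions
\[
 0 \to E^i \xrightarrow{d_0^i} I_0^i \xrightarrow{d_1^i} I_1^i \xrightarrow{d_2^i} \cdots \qquad (i = -1, 0),
\]
and chain maps $\phi_p^{-1}: \Phi^{-1}(I_p^0) \to I_p^{-1}$ and $\phi_p^0: I_p^{-1} \to I_p^0$ lifting $\phi_E^{-1}$ and $\phi_E^0$. Choose also homotopies $h_p^{-1}: I_{p+1}^{-1} \to \Phi(I_p^{-1})$ and $h_p^0: \Phi^{-1}(I_{p+1}^0) \to I_p^0$ with
\begin{align*}
 w - \Phi(\phi_p^{-1})\,\phi_p^0 &= \Phi(d_p^{-1})\,h_{p-1}^{-1} + h_p^{-1}\,d_{p+1}^{-1}, \\
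 w - \phi_p^0\,\phi_p^{-1} &= d_p^0\,h_{p-1}^0 + h_p^0\,\Phi^{-1}(d_{p+1}^0),
\end{align*}
where $h^i_{-1} = 0$.

Let $I_p$ be the graded object with components $I_p^{-1}$ and $I_p^0$, and put $J_p := I_p[-p]$. The chosen maps assemble into three maps of degree one, according to the following table.
\[
 \renewcommand{\arraystretch}{1.3}
 \begin{array}{l|ccc}
  & d: J_p \to J_{p+1} & \phi: J_p \to J_p & h: J_p \to J_{p-1} \\ \hline
  \text{on } I_p^{-1} & d_{p+1}^{-1} & \phi_p^0 & h_{p-1}^{-1} \\
  \text{on } \Phi^{-1}(I_p^0) & -\Phi^{-1}(d_{p+1}^0) & \phi_p^{-1} & -h_{p-1}^0
 \end{array}
\]
Regard $E$ as a graded subobject of $J_0$ through $d_0^{-1}$ and $d_0^0$. Our assumptions now say that each $J_p$ is injective, that
\begin{equation} \label{equation: resolution}
 0 \to E \to J_0 \overset{d}{\to} J_1 \overset{d}{\to} \cdots
\end{equation}
is exact, and that
\begin{equation} \label{equation: data}
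 \phi|_E = D_E, \qquad \phi d = -d\phi, \qquad hd = w - \phi^2 - dh.
\end{equation}
We write $M_p := J_0 \oplus \cdots \oplus J_p$, with $M_p = 0$ for $p < 0$.

\begin{definition} \label{definition: folding}
A \newterm{$\bigoplus$-folding} of $J_\bullet$ is a factorization $(\bigoplus_p J_p, D)$ such that $D - d$ carries $J_p$ into $M_p$ for every $p$. We write $D_{p,q}: J_p \to J_q$ for the entries of $D$.
\end{definition}

The components of a $\bigoplus$-folding are
\[
 \bigoplus_{l} \Phi^{-l}(I^{-1}_{2l}) \oplus \bigoplus_{l} \Phi^{-l-1}(I^0_{2l+1})
 \quad \text{and} \quad
 \bigoplus_{l} \Phi^{-l}(I^0_{2l}) \oplus \bigoplus_{l} \Phi^{-l}(I^{-1}_{2l+1}),
\]
and its entries satisfy $D_{p,p+1} = d$ and $D_{p,q} = 0$ for $q > p+1$. It is therefore a folding in the sense of \cite[Definition 3.1]{BDFIK}, with the same signs. The morphisms called $\phi^{-1}_{p,q}$ and $\phi^0_{p,q}$ there are the restrictions of $D_{p,q}$ to degrees $-2$ and $-1$. The eight equalities listed in \cite[Theorem 3.7]{BDFIK} are the two equalities in the first item below, written out in these two degrees for even and for odd $p$.

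\begin{theorem}[Ballard, Deliu, Favero, Isik, Katzarkov] \label{theorem: injective}
Suppose that $\mathcal A$ has small coproducts and enough injectives. For every factorization $E$, and every choice of resolutions, lifts, and homotopies as above, there is a $\bigoplus$-folding $I$ of $J_\bullet$ with the following properties.
\begin{itemize}
 \item Its entries satisfy $D_{p,p} = \phi$ and $D_{p,p-1} = h$.
 \item The composition $d_0: E \to J_0 \to I$ is a morphism of factorizations and a co-quasi-isomorphism.
 \item If both resolutions are finite, then $d_0$ is a quasi-isomorphism.
\end{itemize}
\end{theorem}

\begin{proof}
Put $Z_p := \ker(d: J_p \to J_{p+1})$ and $F_p := M_{p-1} \oplus Z_p$, so that
\begin{equation} \label{equation: chain}
 E = F_0 \subseteq M_0 \subseteq F_1 \subseteq M_1 \subseteq \cdots.
\end{equation}
By \eqref{equation: resolution}, we have exact sequences
\[
 0 \to F_p \to M_p \overset{\pi}{\to} Z_{p+1} \to 0,
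\]
where $\pi$ is $d$ on $J_p$ and zero on $M_{p-1}$. We construct differentials $D$ on the $F_p$, each extending the previous one, of the form
\begin{equation} \label{equation: shape}
 D|_{J_q} = d + \phi + h + k_q \quad (q < p), \qquad D|_{Z_p} = \phi + h + k_p,
\end{equation}
where each $k_q$ takes values in $M_{q-2}$. On $F_0$ we take $D_E$, with $k_0 = 0$.

Suppose that $D$ is given on $F_p$. Since $M_{p-2}$ is injective, we may extend $k_p$ from $Z_p$ to $J_p$. Let $\delta: M_p \to M_p$ be $D$ on $M_{p-1}$ and $\phi + h + k_p$ on $J_p$. Then $\delta$ extends $D$. Lemma~\ref{lemma: step} now extends $D$ to a differential on $M_p \oplus Z_{p+1} = F_{p+1}$, with $F_{p+1}/F_p$ contractible. The new differential is $d + \phi + h + k_p$ on $J_p$, and it is $a + b$ on $Z_{p+1}$. Restricting \eqref{equation: step} to $J_p$ and using \eqref{equation: data}, we find
\[
 bd = -d\phi = \phi d, \qquad ad = w - \delta^2 \equiv w - \phi^2 - dh = hd \pmod{M_{p-1}}.
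\]
As $d: J_p \to Z_{p+1}$ is an epimorphism, $b = \phi$ and $k_{p+1} := a - h$ takes values in $M_{p-1}$. This proves \eqref{equation: shape} for $p+1$.

Let $I$ be the colimit of the factorizations $F_p$. By \eqref{equation: chain}, its underlying graded object is $\op{colim} M_p = \bigoplus_p J_p$. By \eqref{equation: shape}, it is a folding with the required entries, and $d_0$ is the inclusion of the subfactorization $F_0$. Since each $F_{p+1}/F_p$ is contractible, Lemma~\ref{lemma: ses} shows that each $F_p/E$ is totally acyclic. Hence $I/E = \op{colim}(F_p/E)$ is co-acyclic by Lemma~\ref{lemma: union}. If the resolutions are finite, then $I = F_p$ for large $p$, and $I/E$ is totally acyclic. Lemma~\ref{lemma: ses} now gives the assertions about $d_0$.
\end{proof}

The same proof shows when no further entries are needed. Written on components, the two hypotheses below are the four of \cite[Corollary 3.8]{BDFIK}.

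\begin{corollary} \label{corollary: three terms}
If $\phi h + h\phi = 0$ and $h^2 = 0$, then we may take $D = d + \phi + h$ in Theorem~\ref{theorem: injective}.
\end{corollary}

\begin{proof}
If $k_q = 0$ for $q \leq p$, then on $J_p$ we have
\[
 ad = w - \phi^2 - dh - (\phi h + h\phi) - h^2 = hd.
\]
Thus $k_{p+1}$ vanishes on $Z_{p+1}$, and we extend it by zero.
\end{proof}

We turn to the projective case. Choose projective resolutions $\cdots \to P_{-1}^i \to P_0^i \to E^i \to 0$, together with lifts and homotopies. Put $Q_p := P_p[-p]$ for $p \leq 0$. Define $d$, $\phi$, and $h$ as before, again with a minus sign on the differential and the homotopy of $P^0_\bullet$, and with $d = 0$ on $Q_0$. The last two identities of \eqref{equation: data} still hold, and the augmentation $\epsilon: Q_0 \to E$ satisfies $\epsilon\phi = D_E\,\epsilon$. A \newterm{$\prod$-folding} of $Q_\bullet$ is a factorization $(\prod_p Q_p, D)$ such that the part of $D - d$ with values in $Q_q$ factors through the projection to $Q_q \times \cdots \times Q_0$, for every $q$.

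\begin{theorem}[Ballard, Deliu, Favero, Isik, Katzarkov] \label{theorem: projective}
Suppose that $\mathcal A$ has small products and enough projectives. For every factorization $E$, and every such choice of data, there is a $\prod$-folding $P$ of $Q_\bullet$ with the following properties.
\begin{itemize}
 \item Its entries satisfy $D_{p,p} = \phi$ and $D_{p,p-1} = h$.
 \item The composition $d_0: P \to Q_0 \to E$ is a morphism of factorizations and a contra-quasi-isomorphism.
 \item If both resolutions are finite, then $d_0$ is a quasi-isomorphism.
\end{itemize}
If $\phi h + h\phi = 0$ and $h^2 = 0$, then we may take $D = d + \phi + h$.
\end{theorem}

\begin{proof}
Equip $\mathcal A^{\op{op}}$ with the autoequivalence $\Phi^{-1}$ and the transformation given by $w: \Phi^{-1}(A) \to A$. Sending $(X^i)$ to $(X^{-i})$ identifies the graded objects over the two categories, reversing maps and keeping their degrees. This preserves total acyclicity and exchanges contra-acyclic with co-acyclic factorizations. The objects $J_p := Q_{-p}$ are then injective and satisfy \eqref{equation: resolution} and \eqref{equation: data}, which is all that the proofs of Theorem~\ref{theorem: injective} and Corollary~\ref{corollary: three terms} use. Passing back to $\mathcal A$ turns the entry in position $(p,q)$ into the entry in position $(-q,-p)$, so the entries have the stated form.
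\end{proof}

\begin{remark} \label{remark: Eisenbud}
Let $R$ be a commutative ring, $\Phi = \op{Id}$, and $w \in R$. Let $L$ be a module annihilated by $w$, with a free resolution $0 \to P_{-1} \overset{\alpha}{\to} P_0 \to L \to 0$. View $L$ as a factorization with components $0$ and $L$. The dual of Lemma~\ref{lemma: step}, with $\delta = 0$, produces the map $\beta$ with $\alpha\beta = w$ and concludes that $\beta\alpha = w$. This is the matrix factorization attached to $L$ in \cite{Eis}.
\end{remark}

\begin{remark} \label{remark: pushout}
Let $G^+$ be the left adjoint of the functor that forgets the differential \cite[Section 3.6]{Pos1}. The factorization $F'$ of Lemma~\ref{lemma: step} is the pushout of $F \leftarrow G^+(F) \to G^+(M)$. Indeed, a map $g$ of degree zero from $M$ to a factorization, whose restriction to $F$ is a morphism, extends uniquely to a morphism on $F'$ by the rule $g|_N\,\pi = Dg - g\delta$. Thus the isomorphism class of $F'$ does not depend on $\delta$, which serves only to split its underlying graded object.
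\end{remark}

\section{Some consequences of the construction}

Every stage of the construction is itself a resolution. This gives a finite statement even when the injective dimension is infinite. We keep the notation of the previous section.

\begin{corollary}
Suppose that $\mathcal A$ has enough injectives. For every $n \geq 0$, the factorization $E$ is quasi-isomorphic to a folding of the truncated complex $J_0 \to \cdots \to J_{n-1} \to Z_n$.
\end{corollary}

\begin{proof}
Take $F_n$. Neither its construction nor the total acyclicity of $F_n/E$ involves infinite coproducts.
\end{proof}

Finally, Lemma~\ref{lemma: step} accounts for all foldings of a resolution, whether or not its terms are injective.

\begin{proposition}
Suppose that $\mathcal A$ has small coproducts and enough injectives. Consider an exact sequence \eqref{equation: resolution} with arbitrary graded objects $J_p$. Let $I$ be a $\bigoplus$-folding of $J_\bullet$ for which $d_0: E \to I$ is a morphism of factorizations. Then $I$ arises from $E$ by repeating Lemma~\ref{lemma: step} and taking the colimit. In particular, $d_0$ is a co-quasi-isomorphism, and it is a quasi-isomorphism if $J_\bullet$ is bounded.
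\end{proposition}

\begin{proof}
By Definition~\ref{definition: folding}, we have $F_{p+1} = M_p + D(M_p)$, which is stable under $D$ because $D^2 = w$. So is $F_0 = E$. Write $D|_{M_p} = \delta + \pi$, with $\delta$ taking values in $M_p$. Then $\delta$ extends $D|_{F_p}$, and the uniqueness in Lemma~\ref{lemma: step} identifies $F_{p+1}$ with $F_p'$. The last paragraph of the proof of Theorem~\ref{theorem: injective} now applies.
\end{proof}

For $E = 0$, this says that a $\bigoplus$-folding of a bounded below exact complex is co-acyclic; compare \cite[Lemma 3.4]{BDFIK}.

\end{document}
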